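\documentclass{amsart}

\usepackage{amsmath,amssymb,url,microtype}

\makeatletter
\let\ssection\subsection
\renewcommand\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus\linespacing}{.5\linespacing}%
  {\normalfont\bfseries}}
\makeatother

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\CM}{\mathbf{CM}}

\begin{document}
\title{A Short Path To The Truth About Torsion In The CM Case}
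\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Pollack proved that an elliptic curve with complex multiplication
over a number field of degree $d \geq 3$ has at most $C d \log \log d$
rational torsion points, where $C$ is absolute and effective. We give a short
proof, with $C = 12000$. It uses no class field theory, no information on
zeros of $L$-functions and no lower bound for class numbers.
\end{abstract}

\maketitle

\noindent
Throughout, $G[\tors]$ stands for the group of elements of finite order in an
abelian group $G$.

\section{Introduction}

\noindent
This note gives a simple proof of the theorem of Clark and Pollack
\cite[Theorem 1]{CP15}, in the following explicit form.

\begin{thm}
\label{MAINTHM}
If $E$ is an elliptic curve with complex multiplication (CM) over a number
field $F$ of degree $d \geq 3$, then
\[ \# E(F)[\tors] \leq 12000\, d \log \log d. \]
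\end{thm}

\noindent
The CM order is arbitrary, and the endomorphisms need not be defined over $F$.
Before \cite{CP15}, Hindry and Silverman \cite{HS99} had obtained the bound
$O(d \log d)$ for all curves with integral $j$-invariant, and Breuer
\cite{Breuer10} had shown that one cannot do better than $O(d \log \log d)$
for CM curves. The asymptotic constant is now known as well.

\begin{thm}[Clark--Pollack \cite{CP17}]
If $T_{\CM}(d)$ denotes the largest value of $\# E(F)[\tors]$ for CM elliptic
curves over number fields of degree $d$, then
\[ \limsup_{d \to \infty} \frac{T_{\CM}(d)}{d \log \log d}
   = \frac{e^{\gamma} \pi}{\sqrt{3}}. \]
\end{thm}

\noindent
We keep the plan of \cite{CP15}: large torsion forces the degree to exceed a
ray class number of the CM field $K$, and ray class numbers admit a lower
bound that is uniform in $K$. There is one obstacle in each half.

The first is that $\End E$ may be a nonmaximal order. In \cite{CP15} one
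enlarges $F$ until it contains the full $N$-torsion, controls the degree by a
case analysis in Cartan subgroups, passes to an isogenous curve, and applies
the First Main Theorem of Complex Multiplication. The later argument of
\cite[\S 3]{CP17} reaches the maximal order through the Isogeny Torsion
Theorem of Bourdon and Clark \cite{BC20}, whose proof is again a
prime-by-prime matrix computation. Here we do not change the curve, and we
adjoin only $K$ to $F$. We extend the annihilator of the torsion subgroup to
an ideal $\fa$ of the maximal order. One trace and one norm show that the
order of the torsion subgroup divides the norm of $\fa$, and reduction modulo
primes bounds the ray class number of $\fa$. This last step is closest to the
method of Prasad and Yogananda \cite{PY01}, who compared densities of
supersingular primes. We use ordinary primes, which give congruences in $K$
rather than in $\Q$.

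The second obstacle is uniformity in $K$. In \cite{CP15} it comes from the
class number formula, the explicit formula and an effective bound for Siegel
zeros. In \cite[\S\S 2--3]{CP17} it comes from an elementary character sum
estimate combined with Siegel's lower bound for the class number, which is
ineffective. (The recently announced exclusion of Siegel zeros \cite{OAI26}
would make that route effective.) We replace all of this by counting disjoint
discs inside a larger disc.

\section{Proof of the Main Theorem}

\subsection{Torsion Points and Ray Class Numbers}

\noindent
Ideals are nonzero and integral unless we say otherwise, and $|\fa|$ is the
norm of an ideal $\fa$. Let $K \subset \C$ be an imaginary quadratic field,
with ring of integers $\OO_K$, class number $h_K$ and $w_K$ units, and write
$N(\alpha) = \alpha \overline{\alpha}$ for $\alpha \in K$. For an ideal $\fa$
of $\OO_K$, let $h_K(\fa)$ be the order of the ray class group $\Cl_K(\fa)$,
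the group of fractional ideals prime to $\fa$ modulo the principal ones with
a generator congruent to $1$ modulo $\fa$. The elementary exact sequence
\[ \OO_K^{\times} \to (\OO_K/\fa)^{\times} \to \Cl_K(\fa) \to \Cl_K \to 1 \]
(see \cite[Chapter VI, \S 1]{Lang}) gives
\begin{equation}
\label{RAYEQ}
h_K(\fa) \geq \frac{h_K}{w_K}\, |\fa|
  \prod_{\fp \mid \fa} \left(1 - \frac{1}{|\fp|}\right).
\end{equation}

We need two classical facts on Dirichlet density \cite[Chapter VIII]{Lang}.
Let $\fP$ run over the prime ideals of a number field $F$ whose norm is a
prime number, and let $\fp$ run over the prime ideals of $K$ in the trivial
class of $\Cl_K(\fa)$. For fixed $F$, $K$ and $\fa$, as $s \to 1^+$ we have
\begin{equation}
\label{DENSITYEQ}
\sum_{\fP} \frac{1}{|\fP|^{s}} = \log \frac{1}{s-1} + O(1), \qquad
\sum_{\fp} \frac{1}{|\fp|^{s}} \leq \frac{1}{h_K(\fa)} \log \frac{1}{s-1} + O(1).
\end{equation}
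The first expresses the simple pole of $\zeta_F$. The second is the easy half
of Dirichlet's theorem for ray classes: by orthogonality of the characters
$\chi$ of $\Cl_K(\fa)$, we have
$h_K(\fa) \sum_{\fp} |\fp|^{-s} = \sum_{\chi} \log |L(s,\chi)| + O(1)$, and
$L(s,\chi)$ stays bounded as $s \to 1^+$ when $\chi \neq 1$.

Now let $F \supset K$ be a number field, and let $E_{/F}$ be an elliptic curve
whose geometric endomorphism ring is an order $\OO$ of $K$. Every
$\alpha \in \OO$ has degree $N(\alpha)$ and is defined over $F$
\cite[II.2.2]{SilvermanII}. We attach to $E_{/F}$ the objects
\[ T = E(F)[\tors], \qquad I = \{ \alpha \in \OO : \alpha T = 0 \}, \qquad
   \fa_E = I \OO_K. \]
The group $T$ is finite and $\# T \in I$, so $\fa_E \neq 0$.

\begin{thm}
\label{RAYCLASSTHM}
We have $h_K(\fa_E) \leq [F:\Q]$.
\end{thm}

\noindent
Suppose that $E$ has good reduction $\Et$ at a prime of residue characteristic
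$p$, and extend this prime to $\overline{F}$. Recall that reduction is
injective on torsion points of order prime to $p$ \cite[VII.3.1]{SilvermanI}
and embeds $\OO$ in $\End \Et$, preserving degrees \cite[II.4.4]{SilvermanII}.
The next lemma is a small part of Deuring's reduction theory. We include its
proof.

\begin{lemma}
\label{FROBLEMMA}
Let $\fP$ be a prime of $F$ at which $E$ has good reduction $\Et$, and suppose
that $|\fP|$ is a prime number $p$ not dividing $f = [\OO_K:\OO]$. Then the
Frobenius endomorphism $\pi$ of $\Et_{/\F_p}$ lies in $\OO$, and $N(\pi) = p$.
\end{lemma}

\begin{proof}
The ring $\End \Et$ is an order in a quadratic field or a quaternion algebra
\cite[III.9.4]{SilvermanI}, so $K$ is its own centralizer in
$\End \Et \otimes \Q$. The reductions of the elements of $\OO$ are defined
over $\F_p$, so they commute with $\pi$. Thus $\pi \in K$. Being integral,
$\pi$ lies in $\OO_K$, and so $f\pi \in \OO$. The element $f\pi$ kills
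$\Et[f]$, and hence also $E[f]$, since $p \nmid f$. It is therefore divisible
by $f$ in $\OO$ \cite[III.4.11]{SilvermanI}. So $\pi \in \OO$, and
$N(\pi) = \deg \pi = p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RAYCLASSTHM}]
Take $\fP$, $p$ and $\pi$ as in Lemma \ref{FROBLEMMA}, with $p \nmid \# T$.
Among the primes of $F$ of prime norm, this excludes only finitely many.
Reduction embeds the $\OO$-module $T$ in $\Et(\F_p)$, which is killed by
$\pi - 1$. Hence $\pi - 1 \in I \subset \fa_E$, and $\pi \OO_K$ is a prime
ideal of norm $p$ in the trivial class of $\Cl_K(\fa_E)$. At most $[F:\Q]$
primes $\fP$ lie above any given $p$. So the two sums in \eqref{DENSITYEQ},
taken with $\fa = \fa_E$, satisfy
\[ \sum_{\fP} \frac{1}{|\fP|^{s}}
   \leq [F:\Q] \sum_{\fp} \frac{1}{|\fp|^{s}} + O(1). \]
Dividing by $\log \frac{1}{s-1}$ and letting $s \to 1^+$ gives
$1 \leq [F:\Q]/h_K(\fa_E)$.
\end{proof}

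\subsection{The Norm of the Annihilator}

\noindent
We keep the notation of the previous subsection. The following observation
handles all orders at once.

\begin{thm}
\label{NORMTHM}
The integer $\# T$ divides $|\fa_E|$.
\end{thm}

\begin{proof}
Put $n = \# T$. For nonzero $\alpha \in I$, the group $T$ is a subgroup of
$\ker \alpha$, which has order $N(\alpha)$. Thus $n \mid N(\alpha)$ for all
$\alpha \in I$. Given $\alpha, \beta \in I$, the element
$\alpha \overline{\beta}/n$ of $K$ has
\[ \text{trace} \ \ \frac{N(\alpha+\beta) - N(\alpha) - N(\beta)}{n} \in \Z
   \qquad \text{and} \qquad
   \text{norm} \ \ \frac{N(\alpha)}{n} \cdot \frac{N(\beta)}{n} \in \Z, \]
so it lies in $\OO_K$. The products $\alpha \overline{\beta}$ generate the
ideal $\fa_E \overline{\fa_E} = |\fa_E| \OO_K$. Hence
$|\fa_E|/n \in \OO_K \cap \Q = \Z$.
\end{proof}

\subsection{Uniform Bound for Ray Class Numbers}

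\noindent
It remains to bound $|\fa|$ in terms of $h_K(\fa)$, with no dependence on $K$.

\begin{thm}
\label{UNIFORMTHM}
Let $K$ be an imaginary quadratic field and let $\fa$ be an ideal of $\OO_K$
with $|\fa| \geq 3$. Then
\[ |\fa| \leq 22\, h_K(\fa) \left(3 + 8 \log \log |\fa|\right). \]
\end{thm}

\noindent
We shall compare the product in \eqref{RAYEQ} with the Dedekind zeta function
$\zeta_K(s)$ at a real point $s > 1$. There a crude lattice point count is
enough, because the factor $h_K/w_K$ that it costs is the one that
\eqref{RAYEQ} supplies.

\begin{lemma}
\label{ZETALEMMA}
For every $\epsilon > 0$ we have
$\displaystyle \zeta_K(1+\epsilon) \leq \frac{8 h_K}{w_K}
\left(1 + \frac{1}{\epsilon}\right)$.
\end{lemma}

\begin{proof}
For $x \geq 1$, let $A(x)$ be the number of ideals of $\OO_K$ of norm at most
$x$. Fix an ideal class, and an ideal $\fc$ in the inverse class. The relation
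$\fb \fc = \alpha \OO_K$ matches the ideals $\fb$ in our class that have
$|\fb| \leq x$ with the nonzero $\alpha \in \fc$ that have
$N(\alpha) \leq x |\fc|$, taken up to units. These $\alpha$ correspond to the
nonzero points of absolute value at most $\sqrt{x}$ in the lattice
$\Lambda = |\fc|^{-1/2} \fc \subset \C$.

Every nonzero $\alpha \in \fc$ has $N(\alpha) \geq |\fc|$, so the open discs
of radius $\frac12$ about the points of $\Lambda$ are disjoint. Those whose
centers have absolute value at most $\sqrt{x}$ lie in a disc of radius
$\sqrt{x} + \frac12$. Comparing areas, and discarding the origin, leaves at
most $(2\sqrt{x}+1)^2 - 1 \leq 8x$ choices of $\alpha$. Summing over the
classes gives $A(x) \leq 8 h_K x/w_K$, and so
\[ \zeta_K(1+\epsilon)
   = (1+\epsilon) \int_1^{\infty} \frac{A(x)}{x^{2+\epsilon}}\, dx
   \leq \frac{8 h_K}{w_K} \cdot \frac{1+\epsilon}{\epsilon}. \qedhere \]
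\end{proof}

\begin{proof}[Proof of Theorem \ref{UNIFORMTHM}]
\textbf{Step 1}: Put $S = \sum_{\fp \mid \fa} (\log |\fp|)/|\fp| > 0$. For
$q \geq 2$ and $\epsilon > 0$, the inequalities
$1 - q^{-\epsilon} \leq \epsilon \log q$ and $q - 1 \geq q/2$ give
\[ \frac{1 - q^{-1-\epsilon}}{1 - q^{-1}} = 1 + \frac{1 - q^{-\epsilon}}{q-1}
   \leq \exp\left(\frac{2 \epsilon \log q}{q}\right). \]
Take $q = |\fp|$ and multiply over $\fp \mid \fa$. By the Euler product for
$\zeta_K$,
\[ \prod_{\fp \mid \fa} \left(1 - \frac{1}{|\fp|}\right)^{-1}
   \leq e^{2 \epsilon S}
   \prod_{\fp \mid \fa} \left(1 - \frac{1}{|\fp|^{1+\epsilon}}\right)^{-1}
   \leq e^{2 \epsilon S} \zeta_K(1+\epsilon). \]
We choose $\epsilon = 1/(2S)$. Then Lemma \ref{ZETALEMMA} and \eqref{RAYEQ}
yield
\begin{equation}
\label{SEQ}
|\fa| \leq 8e\, h_K(\fa) (1 + 2S).
\end{equation}

\noindent
\textbf{Step 2}: Put $y = \log |\fa| > 1$ and $m = \lfloor y \rfloor$. Each
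prime number $p \leq y$ divides $m!$ at least
$\lfloor m/p \rfloor \geq m/(2p)$ times, so
\[ \sum_{p \leq y} \frac{\log p}{p} \leq \frac{2 \log m!}{m} \leq 2 \log y. \]
The prime ideals above $p$ contribute at most $2 (\log p)/p$ to $S$, so those
with $|\fp| \leq y$ contribute at most $4 \log y$ in all. Those with
$|\fp| > y$ contribute at most
$y^{-1} \sum_{\fp \mid \fa} \log |\fp| \leq 1$. Thus
$S \leq 1 + 4 \log \log |\fa|$. Since $8e < 22$, the theorem follows from
\eqref{SEQ}.
\end{proof}

\subsection{Proof of Theorem \ref{MAINTHM}}

\noindent
Let $K$ be the CM field of $E$, and let $\fa$ be the ideal attached to
$E_{/FK}$. By Theorems \ref{NORMTHM} and \ref{RAYCLASSTHM},
\[ \# E(F)[\tors] \leq \# E(FK)[\tors] \leq |\fa|, \qquad
   h_K(\fa) \leq [FK:\Q] \leq 2d. \]
Write $|\fa| = td$. It suffices to show that $t \leq 12000 \log \log d$. Since
$\log \log d \geq \log \log 3 > 0.094$, this is clear if $t \leq 1100$, so
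assume that $t > 1100$. Theorem \ref{UNIFORMTHM} and the inequality
$td \leq \max(t,d)^2$ give
\[ t \leq 132 + 352 \log \log (td) \leq 376 + 352 \log \log \max(t,d). \]
The function $u - 352 \log \log u$ exceeds $400$ at $u = 1100$ and increases
from there on, so the maximum cannot be $t$. Therefore
\[ t \leq 376 + 352 \log \log d \leq 12000 \log \log d, \]
as required. \qed

\begin{remark}
A finer count in Lemma \ref{ZETALEMMA} shows how the bound improves with the
discriminant $\Delta_K$. The lattice $\Lambda$ has covolume
$V = \frac12 \sqrt{|\Delta_K|}$, and by Minkowski's theorem the length
$\lambda$ of its shortest nonzero vector satisfies
$1 \leq \lambda \ll \sqrt{V}$. Its points are spaced $\lambda$ apart on
parallel lines that are $V/\lambda$ apart. So $8x$ may be replaced by
\[ \left(1 + \frac{2\sqrt{x}}{\lambda}\right)
   \left(1 + \frac{2\lambda\sqrt{x}}{V}\right) - 1
   \ll \sqrt{x} + \frac{x}{V}. \]
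Then $\zeta_K(1+\epsilon) \ll \frac{h_K}{w_K}\left(1 + \frac{1}{\epsilon V}\right)$,
and \eqref{SEQ} becomes $|\fa| \ll h_K(\fa)(1 + S/V)$. The bound on $|\fa|$
just proved gives $S \ll \log \log d$, and so
\[ \# E(F)[\tors] \ll d + \frac{d \log \log d}{\sqrt{|\Delta_K|}}, \]
with an absolute, effective constant. This is an effective form of
\cite[Theorem 1.2]{CP17}.
\end{remark}

\ssection*{Acknowledgments}
Besides the debts to \cite{CP15}, \cite{PY01} and Deuring recorded above,
several ideas are borrowed. For maximal orders, the annihilator ideal is used
as a modulus in \cite{BC20} and \cite[\S 3]{CP17}. The comparison of densities
in Theorem \ref{RAYCLASSTHM} is Weber's proof of the norm index inequality.
The trace and norm computation in Theorem \ref{NORMTHM} adapts the textbook
proof, often called Hurwitz's lemma, that $\fa \overline{\fa}$ is principal.
Counting the ideals in a class as lattice points goes back to Dirichlet and
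Dedekind, and Goldfeld and Schinzel \cite{GS75} bound sums over ideals of
small norm in terms of the class number. The shift from $1$ to $1+\epsilon$ in
Theorem \ref{UNIFORMTHM} is a form of Rankin's trick, and the estimate using
$m!$ is that of Chebyshev and Mertens.

\end{document}
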